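\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\C}{\mathsf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mb}{\mathbf}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Ent}{\overline{\Gamma}{}^{*}}

\title{Distributed Interference Cancellation with Transmitter Cooperation:
One Bit for Two Users, and the Limits of Constant-Gap Results for Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian multiple access channel in which every transmitter knows
one additive interference in advance and the transmitters confer over links of
finite capacity. For two users and all channel parameters, we determine the
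capacity region to within $1$ bit in the sum rate and $0.5$ bit in the weaker
user's rate. The previous constants were $3$ and $1.5$. The constant $1$ is
optimal among bounds that, like the previous ones, do not depend on the link
leaving the stronger user. For $K$ users and an arbitrary network of links, a
cut formula is tight to within $O(K\log K)$ bits when each interference is
either weak or strong, and to within $2\log(K+1)$ bits when all are strong.
Some such hypothesis is necessary. With a single interference of intermediate
strength and $K\ge252$, no piecewise-affine formula in the logarithmic
parameters approximates the sum capacity to within a constant. With $K$
unrestricted, it is undecidable whether the loss caused by the interferences
stays bounded.
\end{abstract}

\section{Introduction}
A transmitter that knows a Gaussian interference ahead of time loses no rate to
it \cite{Costa}. This fails when the knowledge is divided among the transmitters
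of a multiple access channel (MAC). Under strong interference the weakest
transmitter then limits the sum rate \cite{PZEK}. Links between the transmitters
can relieve this bottleneck, and we ask by how much.

The channel is
\begin{align*}
y=\sum_{i=1}^K (x_i+s_i)+z ,
\end{align*}
where $z\sim\mathcal N(0,1)$ and $s_i\sim\mathcal N(0,Q_i)$ are independent and
white. Transmitter $i$ (Tx$i$) holds an independent uniform message $w_i$ of
rate $R_i$ and the whole length-$N$ block $\mb s_i$. Its input obeys
$\E\|\mb x_i\|^2\le NP_i$, and we take $P_1=\max_iP_i>0$. Before transmitting,
the users confer for any finite number of rounds, on a schedule fixed by the
code. Each conference symbol is a function of the sender's message, its
interference, and what it has heard so far. At most $N\C_{ij}$ bits pass from
Tx$i$ to Tx$j$. Achievability refers to vanishing average error probability, and
the set of achievable rates is taken to be closed.

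Without links, Philosof \emph{et al.} \cite{PZEK} introduced lattice strategies
for this channel and proved them nearly optimal for two users as
$Q_1,Q_2\to\infty$. Zhu and Gastpar \cite{ZG} gave further lattice rates, and
Wang \cite{WangK} obtained a bounded gap for every $K$ and all parameters. The
case of one interference is treated in \cite{KL,SSV,YLSP}. The closest work is
that of Wang \cite{Wang}, who posed the problem with links and treated $K=2$.
His bounds differ by at most $3$ bits on $R_1+R_2$ and $1.5$ bits on $R_2$, and
they do not involve $\C_{12}$. We know of no later improvement of these
constants, and of no extension to more cooperating users.

\subsection*{Main Contribution}
Theorem~\ref{thm2} lowers the two-user gaps from $(3,1.5)$ to $(1,0.5)$. It also
shows that the supremum of what the link $\C_{12}$ can add to the sum capacity
is exactly one bit. We keep the layered architecture of \cite{Wang}, but merge
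its lattice and cooperation layers, so that the link adds no quantization noise.
The converse splits the receiver noise in two and applies the entropy power
inequality.

The natural next statement is a constant-gap formula for every $K$, every
network and all parameters. Call $s_i$ \emph{weak} if $Q_i\le1+P_i$,
\emph{strong} if $Q_i\ge P_1$, and \emph{intermediate} if it is neither.
Theorem~\ref{thmK} gives such a formula on every network, cyclic or not, when no
interference is intermediate. Theorem~\ref{thmH} shows that one intermediate
interference already rules out formulas of this type, because the problem then
encodes the closure of the entropic cone.

\subsection*{Notations}
Logarithms are binary, $\cC(x)=\frac12\log(1+x)$, $x^+=\max\{x,0\}$, and
$[K]=\{1,\dots,K\}$. Boldface denotes a block, and $w=(w_1,\dots,w_K)$. For
$T\subseteq[K]$ put
\begin{align*}
R_T=\sum_{i\in T}R_i,\qquad Q_T=\sum_{i\in T}Q_i,\qquad
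a_T=\sum_{i\in T}\sqrt{P_i},\qquad \C(T)=\sum_{i\in T,\,j\notin T}\C_{ij},
\end{align*}
and $R_\Sigma=R_{[K]}$. A random block $\mb v$, defined for each $N$, \emph{has
power at most $P$} if $\Pr\{\|\mb v\|^2>N(P+\delta)\}\to0$ for every $\delta>0$.
Our random codes meet the power constraints in this sense. To obtain
deterministic codes, lower the powers slightly, silence any encoder whose block
exceeds its limit, and fix the randomness.

\section{Two Users}\label{sec2}
\subsection{Main Result}
For $\rho\in[-1,1]$, with $\rho=0$ if $Q_2=0$, write
\begin{align*}
P=(1-\rho^2)P_2,\qquad Q=\big(\sqrt{Q_2}+\rho\sqrt{P_2}\big)^2 .
\end{align*}

\begin{lemma}[Outer Bounds for Two Users]\label{out2}
For every achievable $(R_1,R_2)$ there is a $\rho$ such that, for all
$\tau\in(0,1]$,
\begin{align}
R_2&\le\cC(P)+\C_{21},\label{o1}\\
R_1+R_2&\le\cC\big((\sqrt{P_1}+\sqrt P)^2\big),\label{o2}\\
R_1+R_2&\le\frac12\log\frac{1+(\sqrt{P_1}+\sqrt{P+Q})^2}{D_\tau},\qquad
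D_\tau=1-\tau+4^{-\C_{21}}\,\tau\Big(1+\frac{Q}{P+\tau}\Big).\label{o3}
\end{align}
\end{lemma}
\begin{IEEEproof}
This is proved in Appendix~\ref{appOut}.
\end{IEEEproof}

\begin{lemma}[Achievable Rates for Two Users]\label{in2}
Fix $\rho$ and set
\begin{align*}
r=\min\{\C_{21},\,\cC(P_1)-\cC(P)\},\qquad \gamma=4^{-r},\qquad
\Theta=\frac{1+P}{\gamma}-1,\qquad \beta=\sqrt{\gamma\Theta P},\\
R_{\fL}=r+\frac12\log\frac{1+P+\beta}{2},\qquad
R_{\fR}=\cC\Big(\frac{P_1-\Theta}{1+\Theta+P+Q}\Big).
\end{align*}
Then all nonnegative pairs with
\begin{align}
R_2&\le R_{\fL}^++\C_{21}-r,\label{i1}\\
R_1+R_2&\le R_{\fL}^++R_{\fR}\label{i2}
\end{align}
are achievable, even if $\C_{12}=0$.
\end{lemma}
\begin{IEEEproof}
The scheme is given in Section~\ref{ach2}.
\end{IEEEproof}

\begin{theorem}[One-Bit Gap]\label{thm2}
For all channel parameters and every $\rho$, the bound \eqref{i1} is within
$0.5$ bit of \eqref{o1}, and \eqref{i2} is within $1$ bit of the infimum of
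\eqref{o2} and \eqref{o3}. Hence the link $\C_{12}$ adds at most one bit to the
sum capacity. There are channels in which it adds arbitrarily close to one bit.
No pair of bounds independent of $\C_{12}$ can therefore have a smaller uniform
sum-rate gap.
\end{theorem}
\begin{IEEEproof}
The comparison and the example are in Appendix~\ref{appGap2}.
\end{IEEEproof}

\subsection{Achievability}\label{ach2}
Both layers of the scheme use the following code. We state it for $K$ users,
since the later sections need it too.

\begin{claim}[Lattice Strategy over a Network]\label{claim}
Let $\mb s_1,\dots,\mb s_K,\mb z$ be arbitrary random blocks, possibly dependent
on each other and on $w$, where $\mb z$ has power at most $n_0>0$. Fix
$\sigma_i>0$ and $\theta_i\ge0$, put $\nu=n_0+\sum_i(\sigma_i-\theta_i)^2$, and
suppose that
\begin{align}
R_\Sigma<\min_{T\ne\emptyset}
\Big\{\frac12\log\frac{\max_{i\in T}\sigma_i^2}{\nu}+\C(T)\Big\}.\label{cl}
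\end{align}
There is a random code with the following properties, provided that its
randomness is independent of $(w,\mb s_1,\dots,\mb s_K,\mb z)$.
\begin{enumerate}
\item The error probability tends to zero.
\item The law of $(\mb x_1,\dots,\mb x_K)$ is the same for every value of the
messages and interferences.
\item If $\mb v$ is independent of the inputs and has power at most $V$, then
$\mb v+\sum_{i\in T}\mb x_i$ has power at most $V+\sum_{i\in T}\theta_i^2$, for
every $T$.
\end{enumerate}
\end{claim}
\begin{IEEEproof}
The code is constructed in Appendix~\ref{appClaim}.
\end{IEEEproof}

For $K=1$, the choice $\sigma_1=\theta_1+n_0/\theta_1$ gives the dirty-paper
rate $\cC(\theta_1^2/n_0)$.

We now prove Lemma~\ref{in2}. The definitions give $P\le\Theta\le P_1$ and
$\beta^2=P(1+P-\gamma)\ge P^2$, and hence
\begin{align}
(1+P)^2-\beta^2=\gamma(1+\Theta+P).\label{id}
\end{align}
The transmitters send
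\begin{align*}
\mb x_1=\mb x_{1\fR}+\mb x_{1\fL},\qquad
\mb x_2=\mb x_{2\fL}+\rho\sqrt{P_2/Q_2}\,\mb s_2 .
\end{align*}
The last term, absent if $Q_2=0$, is the partial cancellation of \cite{KL}. It
turns $\mb s_2$ into an interference $\mb s_2'$ of variance $Q$. The two layers
use independent randomness. A layer is omitted if its rate is not positive.

{\flushleft 1) Layer $\fL$}: Both users share this layer. Apply
Claim~\ref{claim} with interferences $\mb s_1+\mb x_{1\fR}$ and $\mb s_2'$,
noise $\mb z$, and
\begin{align*}
\theta_1=\sqrt\Theta,\qquad\theta_2=\sqrt P,\qquad
\sigma_1=\frac{1+\Theta+P}{\sqrt\Theta+\sqrt{\gamma P}},\qquad
\sigma_2=\sqrt\gamma\,\sigma_1 .
\end{align*}
Since $r\le\C_{21}$, the minimum in \eqref{cl} equals
$\frac12\log(\sigma_1^2/\nu)$. By \eqref{id},
\begin{align*}
\frac{\nu}{\sigma_1^2}
=1+\gamma-\frac{(\sqrt\Theta+\sqrt{\gamma P})^2}{1+\Theta+P}
=\frac{2(1+P-\beta)}{1+\Theta+P}=\frac{2\gamma}{1+P+\beta}.
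\end{align*}
So the layer supports the total rate $R_{\fL}$, divided between the users in any
way.

{\flushleft 2) Layer $\fR$}: Tx1 applies Claim~\ref{claim} with $K=1$, power
$P_1-\Theta$, interference $\mb s_1$, and noise
$\mb x_{1\fL}+\mb x_{2\fL}+\mb s_2'+\mb z$. By property 2, the pair
$(\mb x_{1\fL},\mb x_{2\fL})$ is independent of the messages, the interferences,
$\mb z$ and the randomness of layer $\fR$, taken together. The independence
hypothesis of the claim therefore holds. By property 3 the noise has power at
most $1+\Theta+P+Q$, so user 1 obtains the further rate $R_{\fR}$.

Property 3 also shows that $\mb x_i$ has power at most $P_i$. We have thus
achieved all pairs satisfying \eqref{i2} and $R_2\le R_{\fL}^+$. If $r=\C_{21}$,
this is the stated region. If $r<\C_{21}$, then $\Theta=P_1$ and $R_{\fR}=0$, so
\eqref{i2} alone implies $R_2\le R_{\fL}^+$. This proves Lemma~\ref{in2}.

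\begin{remark}
The proof of the second sum-rate bound in \cite{Wang} estimates the variance of
$y-s_1$ without the correlation between the inputs and $s_2$. We do not use that
bound. The numerator of \eqref{o3} allows for this correlation.
\end{remark}

\section{Many Users without Intermediate Interference}\label{secK}
\subsection{Main Result}
For nonempty $T\subseteq[K]$ define
\begin{align*}
f(T)=\cC(a_T^2)+\C(T),\qquad f_{\min}=\min_{T\neq\emptyset}f(T).
\end{align*}
Let $\mathcal S$ be the set of users whose interference is strong.

\begin{lemma}[Outer Bounds for $K$ Users]\label{outK}
Achievable rates satisfy, for every nonempty $T$,
\begin{align}
R_T&\le f(T),\label{k1}\\
R_\Sigma&\le f(T)+\log\big(1+a_{T^c}/\sqrt{Q_T}\big)\qquad\text{if }Q_T>0.
\label{k2}
\end{align}
\end{lemma}
\begin{IEEEproof}
This is proved in Appendix~\ref{appOut}.
\end{IEEEproof}

\begin{lemma}[Achievable Rates for $K$ Users]\label{inK}
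(a) Whatever the interferences, all nonnegative rates with
$R_\Sigma\le f_{\min}-\frac12\log(K(K+1))$ are achievable.

(b) Suppose that no interference is intermediate. Put
\begin{align*}
n_i=\lfloor\cC(P_i)\rfloor,\qquad \underline f(T)=\max_{i\in T}n_i+\C(T),\qquad
\chi=(K+1)\big(5+\log(K+1)\big).
\end{align*}
Let $r_1,\dots,r_K\ge0$ satisfy $r_T\le\underline f(T)$ for all nonempty $T$,
and $r_\Sigma\le\underline f(T)$ whenever $T$ meets $\mathcal S$. Then the rates
$(r_i-\chi)^+$ are achievable.
\end{lemma}
\begin{IEEEproof}
The schemes are given in Section~\ref{achK}.
\end{IEEEproof}

\begin{theorem}[Constant Gap on Every Network]\label{thmK}
Let the powers and link capacities be arbitrary.

(a) If every interference is strong, the capacity region lies between the
simplices $R_\Sigma\le (f_{\min}-\log(K+1))^+$ and
$R_\Sigma\le f_{\min}+\log K$.

(b) If no interference is intermediate and $(R_1,\dots,R_K)\ge0$ satisfies
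\eqref{k1} and \eqref{k2}, then the rates
$\big(R_i-(K+3)(5+\log(K+1))\big)^+$ are achievable.
\end{theorem}
\begin{IEEEproof}
The two lemmas are compared in Appendix~\ref{appGapK}.
\end{IEEEproof}

\subsection{Achievability}\label{achK}
For part (a), use Claim~\ref{claim} with $\theta_i^2=P_i$ and
$\sigma_i^2=P_i+K^{-2}$. Then $\nu\le1+1/K$, and
\begin{align*}
\frac{\max_{i\in T}\sigma_i^2}{\nu}\ge\frac{1+K^2\max_{i\in T}P_i}{K(K+1)}
\ge\frac{1+a_T^2}{K(K+1)} .
\end{align*}

For part (b), we pass to a linear channel over a finite field and use a linear
network code. The first step follows the deterministic-model approach of
\cite{ADT,BT,WangK}. The second is a reversed form of the two-level multicast
argument of Koetter and M\'edard \cite{KM}. We may assume $n_1\ge1$, since
otherwise $r_\Sigma=0$.

{\flushleft 1) Reduction to a linear channel}: Let
$0=\ell_0<\ell_1<\dots<\ell_q=n_1$ be the distinct numbers among
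$0,n_1,\dots,n_K$, and let $b_j=\ell_j-\ell_{j-1}$. The $j$th digit of a real
number $x$ is
\begin{align*}
\delta_j(x)=\lfloor x/2^{\ell_{j-1}}\rfloor-2^{b_j}\lfloor x/2^{\ell_j}\rfloor
\in\{0,\dots,2^{b_j}-1\}.
\end{align*}
Take a large common multiple $M$ of the $b_j$ and a prime $p\in(2^{M-1},2^M]$.
Given $\mb x\in\mathbb R^M$, split its $M$ digits of index $j$ into $b_j$ groups
of equal size. Read each group as an $M$-bit integer and reduce it modulo $p$.
Listing the results by increasing $j$ defines $\psi(\mb x)\in\F_p^{n_1}$.

Tx$i$ uses integer inputs in $[0,2^{n_i})$, which is allowed because
$(2^{n_i}-1)^2\le P_i$. It can thus make $\psi(\mb x_i)$ any vector supported on
the first $n_i$ coordinates. Let $\tilde s_i=s_i$ for $i\in\mathcal S$, and
$\tilde s_i=s_i-2^{n_i}\lfloor s_i/2^{n_i}\rfloor$ otherwise. In the second case
$\psi(\tilde{\mb s}_i)$ is supported on the first $n_i$ coordinates.

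For each channel use and $0\le j\le q$, define the carry
\begin{align*}
\kappa_j=\lfloor y/2^{\ell_j}\rfloor-\sum_i\big(\lfloor x_i/2^{\ell_j}\rfloor
+\lfloor\tilde s_i/2^{\ell_j}\rfloor\big).
\end{align*}
Then $\delta_j(y)=\sum_i(\delta_j(x_i)+\delta_j(\tilde s_i))
+\kappa_{j-1}-2^{b_j}\kappa_j$. So $\mb y$ and the carries determine
\begin{align}
\sum_i\big(\psi(\mb x_i)+\psi(\tilde{\mb s}_i)\big).\label{lin}
\end{align}
The carries have entropy at most $\chi$ per channel use. To see this, put
$u=\lfloor z\rfloor+\sum_i(s_i-\tilde s_i)$. The output is the sum of the $2K+2$
terms $u$, $z-\lfloor z\rfloor$, $x_i$ and $\tilde s_i$. Hence each of the at
most $K+1$ numbers $\kappa_j-\lfloor u/2^{\ell_j}\rfloor$ lies in
$\{0,\dots,2K+1\}$. The interferences outside $\mathcal S$ are weak, so $u$ is a
function of the integer parts of at most $K+1$ Gaussians of variance at most
$4$. Each integer part has standard deviation at most $2.5$, and so has entropy
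at most $\frac12\log(2\pi e(2.5^2+\frac1{12}))<4$. The total is at most
$(K+1)(4+\log(2K+2))=\chi$.

{\flushleft 2) Paths}: By closure we may take all $r_i$ and $\C_{ij}$ rational,
with common denominator $d$. A \emph{frame} consists of $d$ blocks of length $M$.
Order its $dn_1$ output coordinates so that Tx$i$ controls the first $dn_i$, and
keep only the first $dr_\Sigma$. This is possible since
$r_\Sigma\le\underline f([K])=n_1$.

Form a graph with $d\C_{ij}$ arcs from $i$ to $j$, and an arc from each user to
each kept coordinate that it controls. Let $\mu_i\ge0$ be integers with sum
$dr_\Sigma$ such that $\mu_T\le d\underline f(T)$ for all nonempty $T$. By the
max-flow min-cut theorem there are arc-disjoint paths ending at distinct kept
coordinates, with $\mu_i$ of them starting at $i$. The hypothesis of the lemma
provides one such family for $\mu=(dr_1,\dots,dr_K)$. For each $i\in\mathcal S$
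it provides another, in which all paths start at $i$.

{\flushleft 3) Network code}: Take $m$ frames and a conference of $m+K$ rounds.
Tx$i$ starts with a data vector $\mb u_i\in\F_p^{mdr_i}$. If $i\in\mathcal S$,
it also has a control vector $\mb c_i\in\F_p^{mdr_\Sigma}$. In each round, every
arc between users carries one linear combination of what its sender holds.
Afterwards each user writes linear combinations on the kept coordinates that it
controls. The sum of what is written is
\begin{align*}
A\mb u+\sum_{i\in\mathcal S}A_i\mb c_i,\qquad \mb u=(\mb u_1,\dots,\mb u_K).
\end{align*}
The matrices are square. Their entries are polynomials in the coding
coefficients, with degrees bounded independently of $p$.

Routing along one of the path families, once for each frame and starting in
successive rounds, makes the corresponding matrix a permutation matrix. So each
determinant is a nonzero polynomial over $\F_p$, and so is their product. For
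large $p$, some choice of coefficients therefore makes all the matrices
invertible.

Each $i\in\mathcal S$ chooses $\mb c_i$ so that $A_i\mb c_i$ cancels the kept
coordinates of $\psi(\mb s_i)$. Every other user subtracts
$\psi(\tilde{\mb s}_i)$ directly. The kept part of \eqref{lin} is then $A\mb u$.

Append $K$ idle frames. The length is now $N_0=(m+K)dM$, and the link constraints
hold. We have built a memoryless MAC with inputs $\mb u_i$. Its output and the
carries determine $\mb u$, so independent uniform inputs give
\begin{align*}
I(\mb u_i;\mb y)\ge mdr_i\log p-N_0\chi .
\end{align*}
Random outer codes achieve these mutual informations simultaneously. Letting
$M\to\infty$ and then $m\to\infty$ proves part (b).

\begin{remark}
If the network is acyclic, every nonempty $T$ contains a user with no link to the
rest of $T$. For positive powers, Claim~\ref{claim} with
$\sigma_i=\theta_i=\sqrt{P_i}$ then achieves the sum rate
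$\min_i\{\frac12\log P_i+\C(\{i\})\}$. As all $Q_i\to\infty$, this is within
$\cC(1/\min_iP_i)$ of \eqref{k2}. That gap does not depend on $K$, and it
vanishes at high power.
\end{remark}

\section{Many Users with One Intermediate Interference}\label{secH}
\subsection{Main Result}
Let $\Ent_m$ be the closure of the set of vectors
$(H(\xi_I))_{\emptyset\ne I\subseteq[m]}$, where $\xi_1,\dots,\xi_m$ are finitely
valued random variables. We use three known facts.
\begin{itemize}
\item $\Ent_m$ is a convex cone \cite{ZY}.
\item $\Ent_4$ is not polyhedral \cite{Matus}.
\item No algorithm decides, given $m$ and an integer vector, whether the vector
lies in $\Ent_m$ \cite{Yashfe}.
\end{itemize}

Let $g=(g_I)$ satisfy $0\le g_I\le L:=g_{[m]}$, as every point of $\Ent_m$ does.
We build a channel $\mathsf N(g)$. The idea of encoding an entropy vector in link
capacities, and of enforcing constraints with one-time pads, is due to Chan and
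Grant \cite{CG1,CG2}. Their networks are wired and have many receivers. Here the
constraints have to be enforced through one receiver.

Put $J=m2^{m-1}+2^m-1$ and
\begin{align*}
P_1=Q_4=4^{(J+1)L},\qquad P_2=9\cdot4^L,\qquad Q_3=4^L .
\end{align*}
All other powers and interference variances are zero. For $L\ge1$, Tx1 is the
strongest user, $s_4$ is strong, and $s_3$ is the only intermediate interference.
The links are assembled from three parts.
\begin{itemize}
\item A \emph{register} of size $c\le L$ is a pair of new transmitters, with a
link of capacity $c$ from the first to the second. Its name also denotes
everything sent on that link. Saying that $X$ \emph{reads} $Y$ adds a link of
capacity $L$ from $Y$ to $X$. Links enter a register at its first transmitter and
leave it from its second. To read a list is to read each of its members.
\item A \emph{check} on two lists of registers $(A,F)$ consists of two new
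registers of size $L$. The first, $B$, reads $A$ and Tx4. The second, $E$, reads
$B$ and $F$, and is read by Tx1. The output of the check is the list $(B,E)$.
\item A \emph{chain} on lists $F^1,\dots,F^n$ consists of $n$ checks. The first
is on $(F^1,F^1)$. For $k>1$, the $k$th is on the previous output and $F^k$. The
output of the chain is that of its last check.
\end{itemize}
For each nonempty $I\subseteq[m]$, create registers $G_I$ of size $g_I$ and
$G'_I$ of size $L-g_I$, both reading Tx3. For $i\in[m]$, let $V_i$ be the output
of a chain on the one-element lists $(G_I)$ with $I\ni i$. Write
$V_I=(V_i)_{i\in I}$. Let $O$ be the output of a chain on the $2^m-1$ lists
$(G'_I,V_I)$. Finally, Tx2 reads $O$ and Tx4.

The network is acyclic. It has $J$ checks and $4(2^m+J)$ users, which is $252$
users for $m=4$. Define the loss
\begin{align*}
\Delta(g)=\tfrac12\log P_1-\big(\text{sum capacity of }\mathsf N(g)\big).
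\end{align*}

\begin{lemma}[Outer Bound for $\mathsf N(g)$]\label{outH}
We have $\Delta(g)\ge-3$. The $\ell_\infty$ distance from $g$ to $\Ent_m$ is at
most $2(mJ+1)(\Delta(g)+7)$.
\end{lemma}
\begin{IEEEproof}
This is proved in Appendix~\ref{appOutH}.
\end{IEEEproof}

\begin{lemma}[Achievable Rate for $\mathsf N(g)$]\label{inH}
If $g\in\Ent_m$, then $\Delta(g)\le2$.
\end{lemma}
\begin{IEEEproof}
The scheme is given in Section~\ref{achH}.
\end{IEEEproof}

A \emph{piecewise-affine formula} is a function obtained from finitely many
affine functions of the numbers $\cC(P_i)$, $\cC(Q_i)$ and $\C_{ij}$ by taking
maxima, minima and sums. Up to additive constants, the sum-capacity
approximations of \cite{Wang,WangK} and of Theorem~\ref{thmK} have this form.

\begin{theorem}[No General Constant-Gap Formula]\label{thmH}
As $t\to\infty$, the loss $\Delta(tg)$ stays in $[-3,2]$ if $g\in\Ent_m$, and
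grows linearly otherwise. Consequently:

(a) For each $K\ge252$, no piecewise-affine formula is within a constant of the
sum capacity on all $K$-user channels with at most one intermediate interference.

(b) No algorithm decides, given $m$ and an integer vector $g$, whether the sum
capacity of $\mathsf N(tg)$ stays within a constant of $\frac12\log P_1$.
\end{theorem}
\begin{IEEEproof}
It is deduced from the two lemmas in Appendix~\ref{appGapH}.
\end{IEEEproof}

\subsection{Achievability}\label{achH}
The case $L=0$ is trivial, so let $L>0$. The plan is to deliver a description of
$\mb s_3$ to Tx2 and a coarse description of $\mb s_4$ to Tx1.

{\flushleft 1) Labels}: Choose $\xi_1,\dots,\xi_m$ with rational probabilities
and $|H(\xi_I)-g_I|<\epsilon$ for all $I$. Let $\Omega$ be their joint type class
at a suitable large length $N$. Give each $\omega\in\Omega$ two binary labels for
every $I$. The first is the index of the projection $\omega_I$ in its type class.
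The second is the index of $\omega$ among the elements with that projection.
Their lengths are at most $N(g_I+\epsilon)+1$ and $N(L-g_I+2\epsilon)+1$.

In total, $O(\epsilon N)$ label bits do not fit into the registers $G_I$ and
$G'_I$. By the pigeonhole principle, these bits are constant on a set
$\Omega'\subseteq\Omega$ with $\log|\Omega'|\ge N(L-O(\epsilon))$. Here the
implied constants depend only on $m$. For $\omega\in\Omega'$, Tx3 can thus load
the registers so that $G_I$ is a one-to-one encoding of $\omega_I$, and
$(G'_I,\omega_I)$ determines $\omega$.

{\flushleft 2) Quantization}: By the covering theorem for Euclidean balls
\cite{Rogers}, a block of power at most $V$ has a description of $NR+o(N)$ bits
with reconstruction of power at most $V$ and error of power at most $4^{-R}V$.
Tx3 describes $\mb s_3$ by an element $\omega\in\Omega'$. For small $\epsilon$,
the error $\mb s_3-\hat{\mb s}_3$ has power at most $4$. Tx4 describes $\mb s_4$
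by $J$ strings $\pi_1,\dots,\pi_J$ of $\lfloor NL\rfloor$ bits each, with
reconstruction $\hat{\mb s}_4$. The error has power at most $4^L$. Tx4 describes
this error directly to Tx2 at rate $L$, with reconstruction $\hat{\mb s}'_4$. The
remaining error has power at most $1$.

{\flushleft 3) Conference}: Every input list of the chain for $V_i$ determines
$\omega_i$. We make the output of each check in that chain determine $\omega_i$
too. Every input list of the last chain then determines $\omega$, and we treat
that chain in the same way. To do so, let $v$ be the common datum of a chain,
that is, $G_{\{i\}}$ or $G_{[m]}$ padded to $\lfloor NL\rfloor$ bits. If check
$j$ belongs to the chain, set
\begin{align*}
B_j=\pi_j\oplus v,\qquad E_j=B_j\oplus v=\pi_j .
\end{align*}
The output $(B_j,E_j)$ determines $v$, as required. In the end Tx1 knows all the
$\pi_j$, and Tx2 knows $\omega$.

{\flushleft 4) Transmission}: Tx2 sends $-\hat{\mb s}_3-\hat{\mb s}'_4$, which
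has power at most $4\cdot4^L<P_2$. The receiver sees $\mb x_1+\hat{\mb s}_4$ plus
a noise of power at most $(2+1+1)^2=16$. Tx1 knows $\hat{\mb s}_4$, so
Claim~\ref{claim} with $K=1$ achieves $\cC(P_1/16)\ge\frac12\log P_1-2$. This
proves Lemma~\ref{inH}.

\begin{remark}
Several questions are not settled here. We have not found the exact two-user
region. Bounds that depend on $\C_{12}$ may have a gap below one bit, and we do
not claim that the gap $0.5$ on $R_2$ is optimal. We also do not know the least
$K$ for which Theorem~\ref{thmH}(a) holds.
\end{remark}

\appendices
\section{Converse Proofs}
\subsection{Proof of Lemmas \ref{out2} and \ref{outK}}\label{appOut}
Fix a code and a nonempty set $T$. Put
\begin{align*}
\mb s=\sum_{i\in T}\mb s_i,\qquad \mb x=\sum_{i\in T}\mb x_i,\qquad
\mb x'=\sum_{i\notin T}\mb x_i .
\end{align*}
Write $w_T$ and $\mb s_T$ for the tuples indexed by $T$. Let $t$ collect all
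conference symbols sent from $T$ to $T^c$. Then $H(t)\le N\C(T)$. By induction on
the rounds, $\mb x'$ is a function of $(w_{T^c},\mb s_{T^c},t)$.

Write $\mb x=\lambda\mb s+\tilde{\mb x}$ with
$\E\langle\tilde{\mb x},\mb s\rangle=0$, taking $\lambda=0$ if $Q_T=0$. Set
\begin{align*}
P=a_T^2-\lambda^2Q_T,\qquad Q=(1+\lambda)^2Q_T .
\end{align*}
Then $\E\|\tilde{\mb x}\|^2\le NP$ and $\E\|\mb x+\mb s\|^2\le N(P+Q)$. Fano's
inequality and the Gaussian maximum-entropy bound give
\begin{align}
NR_T-o(N)&\le I(w_T;\mb y,t\,|\,w_{T^c},\mb s_{[K]})
\le H(t)+h(\tilde{\mb x}+\mb z)-h(\mb z)\le N\big(\C(T)+\cC(P)\big),\label{c1}\\
NR_\Sigma-o(N)&\le I(w;\mb y\,|\,\mb s_{[K]})
\le h(\mb x'+\tilde{\mb x}+\mb z)-h(\mb z)
\le N\cC\big((a_{T^c}+\sqrt P)^2\big).\label{c2}
\end{align}
With $U=(w,\mb s_{T^c},t)$, they also give
\begin{align}
NR_\Sigma-o(N)\le I(w;\mb y\,|\,\mb s_{T^c})
\le\frac N2\log\Big(2\pi e\big(1+(a_{T^c}+\sqrt{P+Q})^2\big)\Big)
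-h(\mb x+\mb s+\mb z\,|\,U).\label{c3}
\end{align}

To bound the last entropy from below, split $\mb z=\mb z_1+\mb z_2$ into
independent white Gaussian parts of variances $\tau$ and $1-\tau$. Let
$\mb v=\mb x+\mb s+\mb z_1$. (An auxiliary output with reduced noise also appears
in \cite{YLSP}.) For every real $\alpha$,
\begin{align}
\tfrac1N\E\|\mb s-\alpha\mb v\|^2
\le\big(1-\alpha(1+\lambda)\big)^2Q_T+\alpha^2(P+\tau).\label{mse}
\end{align}
The minimum of the right side is $Q_T(P+\tau)/(P+\tau+Q)$. As $\mb s$ is
Gaussian, it follows that $I(\mb s;\mb v)\ge N\cC(Q/(P+\tau))$. Moreover
$I(\mb s;U)\le H(t)$, because $\mb s$ is independent of $(w,\mb s_{T^c})$. Hence
\begin{align*}
h(\mb v|U)=h(\mb v|U,\mb s)+I(\mb s;\mb v|U)
\ge h(\mb z_1)+I(\mb s;\mb v)-N\C(T).
\end{align*}
The conditional entropy power inequality \cite{EK} states that
$2^{2h(\mb v+\mb z_2|U)/N}\ge2^{2h(\mb v|U)/N}+2\pi e(1-\tau)$. Substituting in
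\eqref{c3},
\begin{align}
R_\Sigma-o(1)\le\frac12\log
\frac{1+(a_{T^c}+\sqrt{P+Q})^2}
{1-\tau+4^{-\C(T)}\tau\big(1+\frac Q{P+\tau}\big)}.\label{c4}
\end{align}

For Lemma~\ref{out2}, take $T=\{2\}$ and write
$\lambda\sqrt{Q_2}=\rho\sqrt{P_2}$. The number $\rho$ depends on the code but not
on $\tau$. Pass to a subsequence of codes along which it converges. Then
\eqref{c1}, \eqref{c2} and \eqref{c4} become \eqref{o1}--\eqref{o3}.

For Lemma~\ref{outK}, \eqref{c1} gives \eqref{k1}, since $P\le a_T^2$. Next take
$\tau=1$ in \eqref{c4} and use $1+(a+b)^2\le(a+\sqrt{1+b^2})^2$ for $a\ge0$:
\begin{align*}
R_\Sigma-o(1)\le\C(T)+
\log\bigg(\sqrt{1+P}+a_{T^c}\sqrt{\frac{1+P}{1+P+Q}}\bigg).
\end{align*}
The minimum of the right side of \eqref{mse} is at most its value at $\alpha=1$.
This says that $Q_T(1+P)/(1+P+Q)\le1+a_T^2$, and \eqref{k2} follows.

\subsection{Proof of Lemma \ref{outH}}\label{appOutH}
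Write $\Delta=\Delta(g)$. The root-mean-square amplitude of $\mb y$ is at most
$7\cdot2^{(J+1)L}$. Therefore
\begin{align*}
I(w;\mb y)+I(\mb s_3,\mb s_4;\mb y|w)=h(\mb y)-h(\mb z)\le N\big((J+1)L+3\big).
\end{align*}
By Fano's inequality, $\Delta\ge-3$, and there is a code with
$I(w;\mb y)\ge N((J+1)L-\Delta-1)$. Fix this code and put $\epsilon=\Delta+7$.
From now on, every entropy and mutual information is conditioned on $w$ and
divided by $N$, and functions may depend on $w$. Thus
$I(\mb s_3,\mb s_4;\mb y)\le\epsilon-3$. By the chain rule,
\begin{align}
I(X;\mb y|X')\le\epsilon-3\qquad
\text{for all functions $X,X'$ of $(\mb s_3,\mb s_4)$}.\label{leak}
\end{align}
Number the checks in the order of their construction. Check $j$ is on
$(A_j,F_j)$ and has output $(B_j,E_j)$. Put $E=(E_1,\dots,E_J)$.

{\flushleft 1) The links into Tx1 are filled by $\mb s_4$}: The input $\mb x_1$
is a function of $E$. The block $\mb y-\mb x_1-\mb s_4$ has root-mean-square
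amplitude at most $5\cdot2^L$. So $I(\mb s_4;\mb y,E)\ge JL-3$, and \eqref{leak}
gives $I(\mb s_4;E)\ge JL-\epsilon$. Since $H(E)\le JL$ and the interferences are
independent,
\begin{align}
H(E|\mb s_4)\le\epsilon,\qquad H(E|\mb s_3)\ge JL-\epsilon.\label{full}
\end{align}

{\flushleft 2) Each input of a chain nearly determines its output}: The only
registers that read Tx4 are the $B_j$. So $F_j$ and $E_1,\dots,E_{j-1}$ are
functions of $(\mb s_3,B_1,\dots,B_{j-1})$, and
\begin{align*}
H(E|\mb s_3)\le H(B_1,\dots,B_{j-1})+H(E_j|F_j)+H(E_{j+1},\dots,E_J)
\le(J-1)L+H(E_j|F_j).
\end{align*}
By \eqref{full}, $H(E_j|F_j)\ge L-\epsilon$. As $E_j$ is a function of
$(B_j,F_j)$,
\begin{align*}
H(B_j|E_j,F_j)=H(B_j|F_j)-H(E_j|F_j)\le\epsilon .
\end{align*}
Also, $B_j$ is a function of $(A_j,\mb s_4)$. Using \eqref{full} again, we obtain
\begin{align*}
H(B_j,E_j|F_j,\mb s_4)\le2\epsilon,\qquad H(B_j,E_j|A_j,\mb s_4)\le\epsilon .
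\end{align*}
Sum these bounds along a chain. If $X$ is its output and $F$ is any of its input
lists, then
\begin{align}
H(X|F,\mb s_4)\le2J\epsilon.\label{chain}
\end{align}

{\flushleft 3) The last output describes $\mb s_3$}: From $(\mb y,E,O,\mb s_4)$
one can compute $\mb y-\mb x_1-\mb x_2-\mb s_4=\mb s_3+\mb z$. Hence
$I(\mb s_3;\mb y,E,O|\mb s_4)\ge L$. By \eqref{leak} and \eqref{full},
$H(O|\mb s_4)\ge L-2\epsilon$.

{\flushleft 4) The entropy vector}: Applying \eqref{chain} to the chains for
$V_i$, $i\in I$, and then to the last chain, gives
\begin{align*}
H(V_I|\mb s_4)&\le H(G_I)+2mJ\epsilon\le g_I+2mJ\epsilon,\\
L-2\epsilon\le H(O|\mb s_4)&\le H(V_I|\mb s_4)+(L-g_I)+2J\epsilon .
\end{align*}
So $|H(V_I|\mb s_4)-g_I|\le2(mJ+1)\epsilon$ for every $I$. The vector
$(H(V_I|\mb s_4))_I$ is $1/N$ times an average, over the values of $(w,\mb s_4)$,
of entropy vectors of finitely valued variables. It therefore lies in the closed
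convex cone $\Ent_m$. This proves the lemma.

\section{Gap Analysis}
\subsection{Proof of Theorem \ref{thm2}}\label{appGap2}
Since $\beta\ge0$, we have $R_{\fL}+\C_{21}-r\ge\cC(P)+\C_{21}-\frac12$. This
settles the bound on $R_2$. The sum rate splits into two cases.

{\flushleft\it Case $r<\C_{21}$}: Here $\gamma=(1+P)/(1+P_1)$. Using $\beta\ge P$
and $P_1\ge P$,
\begin{align*}
4^{R_{\fL}+1}\ge2(1+P_1)\frac{1+2P}{1+P}\ge2(1+P_1+P)
\ge1+(\sqrt{P_1}+\sqrt P)^2 .
\end{align*}
So \eqref{i2} is within one bit of \eqref{o2}.

{\flushleft\it Case $r=\C_{21}$}: If $P>0$, choose $\tau=P/(P+\beta)$. Then
$\tau/(P+\tau)=1/(1+P+\beta)$. Also $(1-\gamma)\tau=\beta-P$, because
$\beta^2-P^2=(1-\gamma)P$. By \eqref{id},
\begin{align*}
D_\tau=1+P-\beta+\frac{\gamma Q}{1+P+\beta}
=\frac{\gamma(1+\Theta+P+Q)}{1+P+\beta}.
\end{align*}
If $P=0$, the same formula holds in the limit $\tau\to0$. It follows that
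\begin{align*}
R_{\fL}+R_{\fR}=\frac12\log\frac{1+P_1+P+Q}{2D_\tau}.
\end{align*}
The numerator in \eqref{o3} is at most $2(1+P_1+P+Q)$, so the gap is at most one
bit.

{\flushleft\it Sharpness}: Take $P_1=P_2$ and $Q_2=\C_{21}=0$. If $\C_{12}=0$,
then \eqref{k2} with $T=\{1\}$ bounds the sum capacity by
$\cC(P_1)+\log(1+\sqrt{P_1/Q_1})$. If $\C_{12}$ is large, Tx1 can form a
single-user signal of power just below $4P_1$ by Claim~\ref{claim}. It transmits
half of this signal and passes the other half to Tx2 through a fine,
subtractively dithered scalar quantizer. The quantization error is independent of
the code and has arbitrarily small power. So rates approaching $\cC(4P_1)$ are
achievable as $\C_{12}\to\infty$. Let $Q_1\to\infty$ and then $P_1\to\infty$. The
gain approaches $\lim(\cC(4P_1)-\cC(P_1))=1$.

\subsection{Proof of Theorem \ref{thmK}}\label{appGapK}
If $T$ meets $\mathcal S$, then $a_{T^c}\le(K-1)\sqrt{Q_T}$. So \eqref{k2}
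implies $R_\Sigma\le f(T)+\log K$. With Lemma~\ref{inK}(a), this proves part (a).

For part (b), $a_T^2\le K^2\max_{i\in T}P_i$ gives
$f(T)\le\underline f(T)+1+\log K$. Hence the $R_i$ violate each constraint of
Lemma~\ref{inK}(b) by at most $c=1+2\log K$. Put $r_i=(R_i-c)^+$. Any sum of the
$r_i$ is either zero or at least $c$ below the corresponding sum of the $R_i$. So
the $r_i$ satisfy all the constraints. The total loss per user is at most
$c+\chi\le(K+3)(5+\log(K+1))$.

\subsection{Proof of Theorem \ref{thmH}}\label{appGapH}
Since $\Ent_m$ is a closed cone, the distance from $tg$ to it is $t$ times the
distance from $g$. The first assertion now follows from Lemmas~\ref{outH} and
\ref{inH} and the trivial bound $\Delta(tg)\le t(J+1)L$. Part (b) follows from
\cite{Yashfe}, because vectors violating $0\le g_I\le g_{[m]}$ can be rejected at
once.

For part (a), take $m=4$. If $K>252$, add isolated users with no power and no
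interference. Suppose that a piecewise-affine formula $\Psi$ has a bounded gap.
The arguments of $\Psi$ for the channel $\mathsf N(g)$ are within a constant of
linear functions of $g$. So
\begin{align*}
\Psi_\infty(g)=\lim_{t\to\infty}\Psi(\mathsf N(tg))/t
\end{align*}
exists, and it is built from finitely many linear functions by maxima, minima and
sums. By the first assertion,
\begin{align*}
\Ent_4=\big\{g:\ 0\le g_I\le g_{[4]}\text{ for all }I,\ \
\Psi_\infty(g)=(J+1)g_{[4]}\big\}.
\end{align*}
The right side is a finite union of polyhedral cones. Being convex, it is
generated by their finitely many generators, and so is polyhedral. This
contradicts \cite{Matus}.

\section{Proof of Claim \ref{claim}}\label{appClaim}
We use a chain of random Construction-A lattices (compare \cite{OE}), described
by their parity checks, with user-dependent scalings as in \cite{PZEK,ZG}. A user
of larger power can set more parity checks by itself. Each remaining check is
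passed along a tree to a user who can set it.

{\flushleft\it Parameters}: Let $p\in[N^2,2N^2]$ be prime. Let $\mathcal B(\sigma)$
be the set of points of the grid $N^{-1}\mathbb Z^N$ with norm at most
$\sigma\sqrt N$. A grid cell has diameter $N^{-1/2}$, so comparing volumes gives
\begin{align}
\log|\mathcal B(\sigma)|=N\log\big(N\sigma\sqrt{2\pi e}\big)+o(N).\label{vol}
\end{align}
For large $N$, the map $\mb e\mapsto N\mb e\bmod p$ is injective on
$\mathcal B(\sigma)$. Fix $\delta>0$, put
$\mathcal B_0=\mathcal B(\sqrt{\nu+\delta})$, and define
\begin{align*}
k_i=\Big\lfloor\frac{\log|\mathcal B(\sigma_i)|-\sqrt N}{\log p}\Big\rfloor,
\qquad
k_0=\Big\lceil\frac{\log|\mathcal B_0|+N\delta}{\log p}\Big\rceil,\qquad
k=k_0+\sum_{i=1}^K\Big\lceil\frac{NR_i}{\log p}\Big\rceil .
\end{align*}
Replace the link from $i$ to $j$ by $\lfloor N\C_{ij}/\log p\rfloor$ arcs, each
able to carry one element of $\F_p$. For small $\delta$ and large $N$, \eqref{cl}
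and \eqref{vol} show that at least $k-\max_{i\in T}k_i$ arcs leave each nonempty
set $T$. In particular $k\le k^*:=\max_{i\in[K]}k_i$.

Edmonds' branching theorem \cite{Edmonds} states the following. Let
$\mathcal A_1,\dots,\mathcal A_k$ be nonempty vertex sets in a directed
multigraph. Suppose that at least $|\{\ell:\mathcal A_\ell\cap T=\emptyset\}|$
arcs leave each nonempty vertex set $T$. Then there are $k$ arc-disjoint spanning
forests, directed towards their roots, such that the $\ell$th has root set
$\mathcal A_\ell$. We apply it with $\mathcal A_\ell=\{i\in[K]:k_i\ge\ell\}$. The
number of these sets missing $T$ is $(k-\max_{i\in T}k_i)^+$, so the hypothesis
holds.

{\flushleft\it Encoding}: Draw a uniform matrix $\Phi\in\F_p^{k^*\times N}$, and
put $\phi(\mb e)=\Phi(N\mb e\bmod p)$ for grid points $\mb e$. This map is
additive. Draw independent dithers $\mb d_i\in\F_p^{k^*}$, uniform on the first
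$k_i$ coordinates and zero elsewhere. Encode $w_i$ as a vector
$\mb m_i\in\F_p^{k^*}$, giving the users disjoint sets of coordinates among
$k_0+1,\dots,k$. Let a bar denote rounding to the grid. Tx$i$ maintains a vector
$\mb r_i$, initially
\begin{align*}
\mb r_i=\phi(\bar{\mb s}_i)-\mb m_i-\mb d_i .
\end{align*}
For $\ell=1,\dots,k^*$ in turn, the users perform two steps.
\begin{enumerate}
\item If $\ell\le k$, they work through the $\ell$th forest from the leaves to
the roots. Each non-root sends its $\ell$th coordinate to its parent and resets
that coordinate to zero. The parent adds the symbol to its own $\ell$th
coordinate.
\item Each user with $k_i=\ell$ picks $\mb e_i$ uniformly among the points of
$\mathcal B(\sigma_i)$ for which the first $k_i$ coordinates of
$\mb r_i+\phi(\mb e_i)$ vanish. It then adds $\phi(\mb e_i)$ to $\mb r_i$. If
there is no such point, it \emph{fails} and takes $\mb e_i=\mb 0$.
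\end{enumerate}
Tx$i$ transmits $\mb x_i=(\theta_i/\sigma_i)\mb e_i$.

Suppose that no user fails, and let $\ell\le k$. Coordinate $\ell$ of $\mb r_i$
is cleared by step 2 at stage $k_i$ if $\ell\le k_i$, and by step 1 at stage
$\ell$ otherwise. In both cases it is not changed afterwards. Step 1 preserves
$\sum_i\mb r_i$. Hence
\begin{align}
\phi\Big(\sum_i(\bar{\mb s}_i+\mb e_i)\Big)=\sum_i(\mb m_i+\mb d_i)
\qquad\text{on the first $k$ coordinates}.\label{inv}
\end{align}

{\flushleft\it Law of the inputs}: Fix the messages, the interferences and
$\mb z$. Tx$i$ is a root in every forest used up to stage $k_i$, so it sends
nothing before choosing $\mb e_i$. Its dither therefore makes the first $k_i$
coordinates of $\mb r_i$ uniform, given $\Phi$ and all earlier choices. Thus,
given $\Phi$, the $\mb e_i$ are independent, with laws that depend on $\Phi$
alone. This proves property 2.

Over the choice of $\Phi$ and the dithers, each point of $\mathcal B(\sigma_i)$
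is admissible in step 2 with probability $p^{-k_i}$, and these events are
pairwise independent. The expected number of admissible points is at least
$2^{\sqrt N}$. By Chebyshev's inequality, Tx$i$ fails with probability at most
$2^{-\sqrt N}$.

Given $\Phi$ and the earlier choices, any particular point is admissible with
probability $p^{-k_i}\le p\,2^{\sqrt N}/|\mathcal B(\sigma_i)|$. So, outside the
failure events, the law of $(\Phi,\mb e_1,\dots,\mb e_K)$ is at most $2^{o(N)}$
times the \emph{reference law}, under which these variables are independent and
uniform. An event with exponentially small reference probability therefore has
vanishing true probability.

Let $\eta>0$, and let $\mb v$ be a fixed vector of norm $O(\sqrt N)$. The points
of $\mathcal B(\sigma_i)$ with $|\langle\mb e,\mb v\rangle|>\eta N$ lie in two
balls of radius $\sigma'\sqrt N$, for a constant $\sigma'<\sigma_i$. By the
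volume estimate they form an exponentially small fraction. Apply this to every
cross term in the square below. For fixed reals $\lambda_i$ and every $\eta>0$,
we get
\begin{align}
\Big\|\mb v+\sum_i\lambda_i\mb e_i\Big\|^2
\le\|\mb v\|^2+N\sum_i\lambda_i^2\sigma_i^2+\eta N\label{pow}
\end{align}
outside an event of exponentially small reference probability, uniformly in
$\mb v$. This proves property 3.

{\flushleft\it Decoding}: Consider the grid point
$\mb n=\bar{\mb y}-\sum_i(\bar{\mb s}_i+\mb e_i)$. It is within $O(N^{-1/2})$ of
$\mb z-\sum_i(1-\theta_i/\sigma_i)\mb e_i$. By \eqref{pow}, it lies in
$\mathcal B_0$ with probability tending to one. By \eqref{inv}, on the first $k$
coordinates,
\begin{align*}
\phi(\bar{\mb y})-\sum_i\mb d_i=\phi(\mb n)+\sum_i\mb m_i .
\end{align*}
The message vectors vanish on the first $k_0$ coordinates, so the receiver knows
those coordinates of $\phi(\mb n)$. It looks for the unique point of
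$\mathcal B_0$ that matches them.

Under the reference law, $\mb n$ is independent of $\Phi$. The reference
probability that $\mb n\in\mathcal B_0$ and another point also matches is
therefore at most $|\mathcal B_0|p^{-k_0}\le2^{-N\delta}$. So the true
probability vanishes. Having found $\mb n$, the receiver subtracts $\phi(\mb n)$
and reads off every $\mb m_i$. This proves property 1 and completes the proof of
the claim.

\end{document}
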